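\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype,booktabs,hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[font=footnotesize]{caption}

\newcommand{\real}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\ex}{{\bf E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Rigidity of random regular graphs on the line]
{The degree threshold for global rigidity of random regular graphs on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is globally rigid on the line if every injective placement of its
vertices in $\real$ is determined, up to translation and reflection, by the
lengths of its edges. Montgomery, Nenadov, Portier and Szab\'o showed that a
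random $d$-regular graph asymptotically almost surely has this property when
$d$ is large, and lacks it when $d=3$. They asked for the least degree that
suffices, and conjectured that it is $4$. We show that it is $5$. Rigidity for
all $d\ge5$ is proved by the first moment method in the pairing model. For
$d=4$ we find two injective placements with the same edge lengths in which each
vertex keeps its distance to only polylogarithmically many others.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the recovery of distinct points on the real line from some
of their pairwise distances. The known distances are indexed by the edges of a
random regular graph, and the points may be chosen by an adversary who has seen
the graph. We determine the degrees for which recovery is always possible.

Let $G=(V,E)$ be a graph on $n$ vertices. Two maps $f,g:V\to\real$ are
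\emph{equivalent} if
\begin{equation}\label{same}
|f(u)-f(v)|=|g(u)-g(v)|
\end{equation}
for all $uv\in E$, and \emph{congruent} if $g-f$ or $g+f$ is constant. The graph
is \emph{globally rigid on the line} if any two equivalent injective maps are
congruent. Nothing is assumed about the points except that they are distinct.

We write $\cG_{n,d}$ for a uniformly random simple $d$-regular graph on
$\{1,\dots,n\}$. Throughout, $d$ is fixed and $n\to\infty$ with $dn$ even. An
event occurs \emph{asymptotically almost surely} (a.a.s.) if its probability
tends to $1$. Montgomery, Nenadov, Portier and Szab\'o~\cite[Section 4]{MNPS}
posed the problem of finding the least $d$ for which $\cG_{n,d}$ is a.a.s.\
globally rigid on the line, and conjectured that $d=4$ is enough. We solve the
problem and disprove the conjecture.

Earlier work is reviewed in Section~\ref{s:history}. Section~\ref{s:models}
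introduces the two random models that we use, and restates rigidity in terms of
red and blue colourings of the edges.

The link with expansion is as follows. For $U\subseteq V$, let $\partial_EU$ be
the set of edges leaving $U$, and $\partial_VU$ the set of their ends outside
$U$. A failure of rigidity produces sets with $|\partial_VU|=|\partial_EU|$.
Kolesnik and Wormald~\cite{KW} bounded vertex expansion by a first moment
calculation that records both of these sizes, and in Section~\ref{s:single} we
apply their count to such sets. This is enough to treat all $d\ge6$, in
Section~\ref{s:six}.

For $d=5$ the same count for a single set falls short. In Section~\ref{s:five}
we count all the sets at once, together with a forest that joins their
boundaries. As in~\cite{KW}, the number of boundary configurations is a
coefficient of a generating function, and we bound it by evaluating the function
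at a convenient explicit point instead of the optimal one. This completes the
proof of the following.

\begin{thm}\label{t:rigid}
For every $d\ge5$, the graph $\cG_{n,d}$ is a.a.s.\ globally rigid on the line.
\end{thm}

In Section~\ref{s:four} we turn to $d=4$, where rigidity fails in a strong
sense.

\begin{thm}\label{t:four}
There is a constant $C$ such that $\cG_{n,4}$ a.a.s.\ has equivalent injective
maps $f,g:V\to\real$ for which each vertex $u$ satisfies~\eqref{same} with at
most $(\log n)^C$ vertices $v$. In particular, $\cG_{n,4}$ is a.a.s.\ not
globally rigid on the line.
\end{thm}

Since $\cG_{n,3}$ is a.a.s.\ not globally rigid on the
line~\cite[Theorem 4.1]{MNPS}, every degree is now accounted for.

\begin{cor}\label{c:all}
Fix $d\ge3$. The probability that $\cG_{n,d}$ is globally rigid on the line
tends to $1$ if $d\ge5$, and to $0$ otherwise.
\end{cor}

\section{Background}\label{s:history}

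Most of rigidity theory deals with generic placements, whose coordinates are
algebraically independent. On the line, a generic placement of a graph with at
least three vertices is determined by its edge lengths exactly when the graph is
$2$-connected. For $\cG_{n,d}$ this holds a.a.s.\ for all $d\ge3$. Jackson,
Servatius and Servatius~\cite{JSS} proved that for $d\ge4$ the graph $\cG_{n,d}$
is a.a.s.\ generically globally rigid even in the plane. For generic rigidity of
random regular graphs in higher dimensions, see Krivelevich, Lew and
Michaeli~\cite{KLM} and Peled~\cite{Pel}. These results give no information
about special placements.

Arbitrary injective placements on the line were studied by
Garamv\"olgyi~\cite{Gar}. He characterised the graphs that are not globally
rigid in this sense, and showed that recognising them is {\bf NP}-complete. His
characterisation is in terms of edge colourings, and builds on the
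NAC-colourings of Grasegger, Legersk\'y and Schicho~\cite{GLS}. A version of it
is Lemma~\ref{l:grid} below.

The problem for random graphs was raised by Benjamini and Tzalik~\cite{BT}. When
the points are fixed before the graph is chosen, Gir\~ao, Illingworth, Michel,
Powierski and Scott~\cite{GIMPS} found the sharp threshold for recovery in the
binomial random graph. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS}
proved that the random graph process is a.a.s.\ globally rigid on the line as
soon as its minimum degree is $2$. They noted that their method, combined with
eigenvalue estimates, applies to $\cG_{n,d}$ once $d$ is large enough, and they
settled the case $d=3$ in the negative. To our knowledge, these were the best
results on the problem considered here.

On the expansion side, Bollob\'as~\cite{Bol88} used the first moment method to
bound the edge isoperimetric number of $\cG_{n,d}$. Kolesnik and
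Wormald~\cite{KW} treated vertex expansion, and the edge expansion of sets of
any given linear size. We take two counting formulae from these papers. We also
need the following fact about small sets~\cite[Theorem 4.16]{HLW}. For $d\ge3$
and $\eps>0$ there is a $\delta>0$ such that a.a.s.\ in $\cG_{n,d}$
\begin{equation}\label{small}
e(S)\le(1+\eps)|S|\quad\text{whenever }|S|\le\delta n,
\end{equation}
where $e(S)$ is the number of edges inside $S$. Finally, Friedman~\cite{Fri}
proved that for each $\eps>0$ the second eigenvalue of $\cG_{n,d}$ is a.a.s.\ at
most $2\sqrt{d-1}+\eps$. Hence a.a.s.\ in $\cG_{n,4}$, every $\xi\in\real^V$
with mean $\bar\xi$ satisfies
\begin{equation}\label{gap}
\sum_{uv\in E}(\xi_u-\xi_v)^2\ge\frac12\sum_{v\in V}(\xi_v-\bar\xi)^2.
\end{equation}

\section{Models for analysis}\label{s:models}

In the \emph{pairing model} $\cP_{n,d}$, a set of $dn$ points is divided into
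$n$ cells of size $d$, and a perfect matching of the points is chosen uniformly.
The cells and pairs are the vertices and edges of a multigraph. An event that
holds a.a.s.\ for this multigraph also holds a.a.s.\ in $\cG_{n,d}$, and the
expected number of cycles of any fixed length is bounded; see~\cite{Wor99}. The
number $M(r)$ of perfect matchings of $r$ points is within a constant factor of
$(r/e)^{r/2}$, for even $r$.

In the \emph{permutation model}, we take independent uniform permutations
$\sigma_1,\sigma_2$ of $\{1,\dots,n\}$. The digraph $D$ has an arc with label
$i$ from $v$ to $\sigma_i(v)$, for each $v$ and $i$. Its underlying multigraph
is simple with probability bounded away from $0$. Greenhill, Janson, Kim and
Wormald~\cite{GJKW} proved that, conditioned on being simple, it has the same
a.a.s.\ properties as $\cG_{n,4}$.

Now suppose that the edges of a graph are coloured red and blue. A \emph{red
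component} is a component of the spanning subgraph formed by the red edges, and
may be a single vertex. Blue components are defined likewise, and a
\emph{component of the colouring} is one of either kind. We have a \emph{grid
colouring} if both colours are used and each red component has at most one
vertex in common with each blue component.

\begin{lem}[cf.~\cite{Gar}]\label{l:grid}
A connected graph is globally rigid on the line if and only if it has no grid
colouring. Given a grid colouring, there are equivalent injective maps $f,g$
such that~\eqref{same} holds only when $u$ and $v$ lie in a common component of
the colouring.
\end{lem}

\begin{proof}
Let $f,g$ be injective and equivalent but not congruent. Colour $uv$ red if
$g(u)-g(v)=f(u)-f(v)$, and blue otherwise. Then $f-g$ is constant on red
components and $f+g$ is constant on blue ones. So $f$ is constant on the
intersection of a red and a blue component, which therefore has at most one
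vertex. Both colours occur, as the graph is connected and the maps are not
congruent.

Conversely, assign to the components of a grid colouring real numbers that are
linearly independent over the rationals. Let $\alpha(v)$ and $\beta(v)$ be the
numbers of the red and blue components containing $v$, and put $f=\alpha+\beta$
and $g=\alpha-\beta$. These maps are injective, and~\eqref{same} holds exactly
when $\alpha(u)=\alpha(v)$ or $\beta(u)=\beta(v)$. Thus they are equivalent.
They are not congruent, because $\beta$ changes along a red edge and $\alpha$
changes along a blue edge.
\end{proof}

Let $U$ be the vertex set of a red component of a grid colouring. Every edge
inside $U$ is red, so $U\ne V$. Every edge leaving $U$ is blue, so no vertex
outside $U$ has two neighbours in $U$. The same applies to blue components.
Hence every component satisfies
\begin{equation}\label{tight}
|\partial_VU|=|\partial_EU|.
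\end{equation}

\begin{lem}\label{l:small}
Fix $d\ge5$. There is a $\delta_0>0$, and for each $\eps>0$ there is a
$\delta>0$, such that a.a.s.\ every grid colouring of $\cG_{n,d}$ has the
following properties.
\begin{itemize}
\item[(a)] Each component has at most $(1-\delta_0)n$ vertices.
\item[(b)] The components with at most $\delta n$ vertices can all be made into
trees by deleting at most $4\eps n$ edges in total.
\end{itemize}
\end{lem}

\begin{proof}
The complement of a component is nonempty and induces a graph of minimum degree
at least $d-1\ge4$. So (a) follows from~\eqref{small} with $\eps=1/2$.

For (b), take $\delta$ from~\eqref{small}. A component $U$ with
$|U|\le\delta n$ needs at most $\eps|U|+1$ deletions, and needs none if it has
no cycle. In each colour, at most $\eps n/2$ components have more than $2/\eps$
vertices. The graph a.a.s.\ has at most $\eps n/2$ cycles of length at most
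$2/\eps$. Hence $2\eps n$ deletions suffice in each colour.
\end{proof}

Once $\eps$ is chosen, we call a component \emph{large} if it has more than
$\delta n$ vertices, and \emph{small} otherwise. There are at most $2/\delta$
large components, and so only $O(1)$ vertices lie in two of them.

\section{Bounds for the boundary of a single set}\label{s:single}

Let $h(x)=-x\log x-(1-x)\log(1-x)$, where $0\log0=0$. We begin with a bound that
involves only the edge boundary.

\begin{lem}\label{l:edge}
Fix $d\ge6$ and $\delta>0$. A.a.s.\ in $\cG_{n,d}$, every set $U$ of size $un$
with $\delta\le u\le1-\delta$ satisfies $|\partial_EU|\ge2.01u(1-u)n$.
\end{lem}

\begin{proof}
In $\cP_{n,d}$, the expected number of sets of size $un$ with $yn$ boundary
edges is
\[
\binom{n}{un}\binom{dun}{yn}\binom{dn-dun}{yn}
\frac{(yn)!\,M(dun-yn)M(dn-dun-yn)}{M(dn)};
\]
see~\cite{Bol88} or~\cite[Section 7]{KW}. Put $v=u(1-u)$ and $y=\beta dv$. By
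Stirling's formula, the logarithm of this expression is
\[
\frac{dn}{2}\big(H-(1-2/d)h(u)\big)+O(\log n),\qquad
H=u\,h(\beta(1-u))+(1-u)h(\beta u).
\]
Suppose that $y\le2.01v$, so that $\beta\le0.335$. In this range $H$ increases
with $\beta$. Since $h(x)\le x\log(e/x)-x^2/2$, we obtain
\[
H\le0.335\,v\big(2\log(e/0.335)-0.335/2-\log v\big)\le0.335\,v(4.02-\log v).
\]

To bound $h(u)$ from below, let $z(u)=(1-u)/(1+u)$. We have
$-\log u\ge2z(u)+2z(u)^3/3$, and $z(u)+z(1-u)\ge2/3$ by convexity. Therefore
\begin{align*}
2h(u)+v\log v&=-u(1+u)\log u-(1-u)(2-u)\log(1-u)\\
&\ge4v+\tfrac23v\big(z(u)^2+z(1-u)^2\big)\ge(4+4/27)v.
\end{align*}
Also $2h(u)\ge-2v\log v$. Combining these two bounds with weights $0.99$ and
$0.01$ gives $2h(u)\ge v(4.1-1.01\log v)$. Hence $3H-2h(u)\le-0.05v$. As
$1-2/d\ge2/3$ and $v\ge\delta/2$, the expectation is exponentially small,
uniformly over the $O(n^2)$ choices of $u$ and $y$.
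\end{proof}

For $d=5$ we use both boundaries, to show that no component of a grid colouring
holds more than $27\%$ of the edges.

\begin{lem}\label{l:vertex}
Fix $\delta_0>0$. A.a.s.\ in $\cG_{n,5}$, every set $U$ that
satisfies~\eqref{tight} and $|U|\le(1-\delta_0)n$ has $2e(U)\le0.27\cdot5n$.
\end{lem}

\begin{proof}
We use the count in~\cite[Section 4]{KW}, with both boundaries of size $yn$.
Each boundary cell then has exactly one point paired into $U$. So the expected
number of such sets of size $un$ in $\cP_{n,5}$ is
\[
5^{yn}\binom{n}{un}\binom{n-un}{yn}\binom{5un}{yn}
\frac{(yn)!\,M(5un-yn)M(5n-5un-yn)}{M(5n)}.
\]
Write $2e(U)=5pn$ and $y=5b$, so that $u=p+b$ and $0\le b\le(1-p)/6$. The
logarithm of the expectation is $n\phi(p,b)+O(\log n)$, where
\begin{align*}
\phi(p,b)={}&4u\log u-\tfrac52p\log p-5b\log b-(1-p-6b)\log(1-p-6b)\\
&+\tfrac52(1-p-2b)\log(1-p-2b).
\end{align*}

First let $p=0.27$. Then $\phi$ is concave in $b$, since
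\[
\frac{\partial^2\phi}{\partial b^2}
=\frac4u-\frac5b-\frac{36}{1-p-6b}+\frac{10}{1-p-2b}<0.
\]
At $b=0.094$ we have $\phi<-0.008$ and $0<\partial\phi/\partial b<0.07$. As
$b<0.122$ throughout, the tangent at this point shows that
$\phi(0.27,b)<-0.006$.

For larger $p$, set $b=t(1-p)$ with $t\in[0,1/6]$ fixed. Apart from terms that
depend only on $t$, the ratio $\phi/(1-p)$ equals
\[
\frac{4u\log u-\frac52p\log p}{1-p}+(3/2-4t)\log(1-p),
\]
where $u=1-(1-t)(1-p)$. Its derivative in $p$ is
$(4\log u-\frac52\log p)/(1-p)^2$. On $[0.27,1]$ we have
$u\le(1+5p)/6\le p^{5/8}$, by concavity and a check of the two endpoints. So the
derivative is nonpositive, and $\phi(p,b)\le-0.006(1-p)$ for all $p\ge0.27$.
Since $1-p\ge\delta_0$, the lemma follows by summing over $p$ and $b$.
\end{proof}

\section{Global rigidity for degree at least six}\label{s:six}

The small components of a grid colouring carry at most about $2n$ edges. The
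large ones must therefore be dense, and for $d\ge6$ this conflicts with
Lemma~\ref{l:edge}.

\begin{proof}[Proof of Theorem~\ref{t:rigid} for $d\ge6$]
The graph is a.a.s.\ connected, so it suffices to exclude grid colourings. Apply
Lemma~\ref{l:small} with $\eps=\delta_0/1000$. Suppose that a grid colouring
exists, and that its large components have $u_in$ vertices and $y_in$ boundary
edges. Put $u=\sum u_i$ and $u_*=\max u_i$, with $u_*=0$ if there are none. Note
that $u\le1+o(1)$.

The sizes of the small components add up to $(2-u)n$. There are at least
$u_*n-O(1)$ of them, because the vertices of any one component lie in distinct
components of the other colour. Counting edges and using
Lemma~\ref{l:small}(b), we get
\[
\frac d2\le\sum_i\frac{du_i-y_i}{2}+(2-u)-u_*+4\eps+o(1).
\]
Since $\sum u_i^2\le u_*+o(1)$, it follows that
\[
\sum_iy_i\le2\sum_iu_i(1-u_i)-(d-4)(1-u)+8\eps+o(1).
\]
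By Lemmas~\ref{l:small}(a) and~\ref{l:edge}, we have $1-u_i\ge\delta_0$ and
$y_i\ge2.01u_i(1-u_i)$. Thus
\[
0.01\delta_0u+(d-4)(1-u)\le8\eps+o(1).
\]
The left side is at least $10\eps-o(1)$, a contradiction.
\end{proof}

\section{Global rigidity for degree five}\label{s:five}

Equation~\eqref{tight} excludes blue paths of length two between vertices of a
red component. For $d=5$ we also use the absence of longer paths. We first
describe the objects to be counted.

Fix $\eps>0$ and an integer $k$. A \emph{forest structure} on a pairing in
$\cP_{n,5}$ consists of the following data.
\begin{itemize}
\item[(i)] A set of \emph{core cells}, each with a label in $\{1,\dots,k\}$, and
a set of \emph{core pairs}. Each core pair joins core cells with the same label.
Each core cell has at least two points in core pairs, and the core pairs of any
one label use at most $0.27\cdot5n$ points.
\item[(ii)] A split of every other cell into two \emph{parts}, of sizes $1$ and
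$4$ or of sizes $2$ and $3$.
\item[(iii)] A set of at most $5\eps n$ \emph{cut pairs}, none of which is a
core pair.
\end{itemize}
These data define a graph $F$. Its nodes are the core cells, the parts, and one
new leaf for each point in a cut pair. Its edges are the pairs that are neither
core nor cut, and an edge from each point in a cut pair to its new leaf. The
last requirement is this.
\begin{itemize}
\item[(iv)] $F$ is a forest with at least one edge, and no tree of $F$ contains
two core cells with the same label.
\end{itemize}

\begin{lem}\label{l:forest}
For each $\eps>0$ there is a $k$ such that a.a.s.\ the following holds. If
$\cG_{n,5}$ has a grid colouring, then every pairing that represents it has a
forest structure.
\end{lem}

\begin{proof}
Assume that the graph is connected and satisfies Lemmas~\ref{l:small}
and~\ref{l:vertex}, and let $k=\lceil2/\delta\rceil$. Given a grid colouring,
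cut the edges provided by Lemma~\ref{l:small}(b). Also cut all edges at the
$O(1)$ vertices that lie in two large components. This gives (iii).

Let $K_i$ be the $2$-core (the maximal subgraph of minimum degree at least two)
of the graph formed by the uncut edges of the $i$th large component. The $K_i$
are vertex-disjoint. Take their vertices and edges as the core cells and core
pairs with label $i$. Then (i) holds by Lemma~\ref{l:vertex}. Split each
remaining cell into its red points and its blue points, allowing an empty part
for the moment.

To check (iv) we may ignore the new leaves. Suppose that $K_i$ is red. The uncut
red edges outside $K_i$ that can be reached from it along uncut red edges form
trees, each meeting $K_i$ only in its root. The other vertices of these trees
lie in no core, so they have been split. Hence these trees are pendant in $F$ as
well. Remove them from $F$, keeping their roots, and do the same for every core.
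No cycle, and no path between core cells, is affected.

Each node now meets edges of only one colour, and for a cell of a red core that
colour is blue. So any remaining cycle is monochromatic. But a monochromatic
cycle of uncut edges lies in some $K_i$, so $F$ has no cycle. A path between two
cells of the same red core would be blue, which is impossible in a grid
colouring. Blue cores are treated in the same way. Also, $F$ has an edge, since
the graph is connected and no core contains all of its edges.

Finally, if a cell has an empty part, move one of its points into that part.
This only splits a node of $F$, so (iv) is preserved and (ii) now holds.
\end{proof}

Next we estimate the generating function for one tree of $F$. For the rest of
this section, put
\[
w=0.07,\qquad a_\rho(z)=\rho+4\sqrt\rho\,z+6z^2.
\]
For a polynomial $f=\sum f_rz^r$ with nonnegative coefficients, let
$\langle f\rangle=\max_rf_rw^r$. For $j\ge2$, define
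\[
\zeta_j=\frac{5w^{2-j}}{j(j-1)}\,
\max_{0\le\rho\le1/j}\ \langle a_\rho^{\,j}\rangle\prod_{i=1}^{j-1}(1-i\rho).
\]

\begin{lem}\label{l:zeta}
We have $\sum_{j\ge2}\zeta_j<0.79$.
\end{lem}

\begin{proof}
For $\rho\le1/2$, each term of
\[
a_\rho(w)^2=\rho^2+8\rho^{3/2}w+28\rho w^2+48\rho^{1/2}w^3+36w^4
\]
is at most $1/8$ after multiplication by $1-\rho$. Hence $\zeta_2\le5/16$.

For $j\ge3$, let
\[
A(\rho)=\frac{a_\rho(w)}{w}=\frac{\rho}{0.07}+4\sqrt\rho+0.42,\qquad
\Psi_j(\rho)=A(\rho)^j\prod_{i=1}^{j-1}(1-i\rho).
\]
The function $\log\Psi_j$ is concave on $[0,1/j]$, so it lies below each of its
tangents. For $j\le12$, the tangent at the point $r_j$ in Table~\ref{table}
shows that $\Psi_j\le B_j$ on this interval. Further,
$4\sqrt\rho\le12\rho+1/3$, so for $\rho\le1/12$
\[
(1-12\rho)A(\rho)\le2.2(1-12\rho)(0.345+12\rho)\le2.2(1.345/2)^2<1.
\]
Thus $\Psi_{j+1}\le\Psi_j$ on $[0,1/(j+1)]$ for $j\ge12$, and we may take
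$B_j=84$ for all $j\ge12$.

\begin{table}[!ht]\footnotesize
\centering
\caption{Upper bounds $B_j$ and $\kappa_j$ used in Lemma~\ref{l:zeta}. The bound
$B_j$ comes from the tangent to $\log\Psi_j$ at $r_j$.}
\begin{tabular}{c|ccc|cc}
\toprule
$j$ & $r_j$ & $\approx\Psi_j(r_j)$ & $\approx(\log\Psi_j)'(r_j)$ & $B_j$ & $\kappa_j$\\
\hline
3 & 0.320 & 93.4 & 0.34 & 94 & 0.41\\
4 & 0.220 & 130.0 & $-0.04$ & 132 & 0.33\\
5 & 0.164 & 158.8 & 0.23 & 161 & 0.30\\
6 & 0.131 & 174.7 & 0.09 & 176 & 0.28\\
7 & 0.108 & 176.6 & 0.44 & 180 & 0.27\\
8 & 0.092 & 166.4 & 0.33 & 169 & 0.27\\
9 & 0.080 & 147.6 & 0.04 & 149 & 0.27\\
10 & 0.070 & 124.5 & 1.12 & 130 & 0.27\\
11 & 0.062 & 100.3 & 2.59 & 110 & 0.27\\
12 & 0.056 & 77.8 & 2.36 & 84 & 0.27\\
\bottomrule
\end{tabular}
\label{table}
\end{table}

We now compare $\langle a_\rho^{\,j}\rangle$ with $a_\rho(w)^j$. Put
$t=\sqrt\rho/w+6w/\sqrt\rho$. The absolute values of $a_\rho$ at $w$, at $-w$
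and at $\pm w\sqrt{-1}$ are $w\sqrt\rho$ times $t+4$, $t-4$ and $\sqrt{t^2-8}$,
respectively. Each term of $a_\rho(w)^j$ is at most the sum of the terms in its
residue class modulo $4$. Averaging over fourth roots of unity therefore gives
\[
\frac{\langle a_\rho^{\,j}\rangle}{a_\rho(w)^j}
\le\frac14\left(1+2\Big(\frac{t^2-8}{(t+4)^2}\Big)^{j/2}
+\Big(\frac{t-4}{t+4}\Big)^j\right),
\]
and the right side increases with $t$. For $0.01\le\rho\le1/j$ we have $t\le9$
if $j=3$, and $t\le8$ if $j\ge4$. So the ratio is at most the number $\kappa_j$
in the table, where we set $\kappa_j=0.27$ for $j>12$. For $\rho<0.01$ we have
$A(\rho)<1$, and so $\Psi_j(\rho)<1<\kappa_jB_j$.

It follows that $\zeta_j\le5w^2\kappa_jB_j/(j(j-1))$ for all $j\ge3$. Since
$\sum_{j\ge12}1/(j(j-1))=1/11$, the table gives
$\sum_{j\ge3}\kappa_jB_j/(j(j-1))<19.4$. The total is thus less than
$5/16+0.0245\cdot19.4<0.79$.
\end{proof}

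Let $\rho_1,\dots,\rho_k$ be positive numbers with sum $1$, and let
$Y(z)=y_1+y_2z+y_3z^2+y_4z^3$ have nonnegative coefficients. Define
\begin{equation}\label{Z}
Z=x\sum_i\rho_i^{5/2}
+5\sum_{J,l}x^{j}\,\frac{(j+l-2)!}{l!}\,
[z^{j+l-2}]\,Y(z)^l\prod_{i\in J}\rho_ia_{\rho_i}(z).
\end{equation}
Here $j=|J|$, and the sum is over $J\subseteq\{1,\dots,k\}$ and $l\ge0$ with
$j+l\ge2$.

\begin{lem}\label{l:Z}
If $x=1-Y(w)/w>0$, then
\[
\frac Zx\le\sum_i\rho_i^{5/2}+0.79+5\,\frac{y_1}{x}+\frac52\Big(\frac{y_1}{x}\Big)^2.
\]
\end{lem}

\begin{proof}
Put $\theta=Y(w)/w=1-x$. For any $f$ with nonnegative coefficients,
\begin{equation}\label{coef}
[z^r]\,Y(z)^lf(z)\le\langle f\rangle\,w^{l-r}\theta^l.
\end{equation}

Fix $j\ge2$, and let $\bar\rho_J$ be the mean of the $\rho_i$ with $i\in J$. The
coefficients of $a_\rho a_{\rho'}$ are
\[
\rho\rho',\quad 4\sqrt{\rho\rho'}\,(\sqrt\rho+\sqrt{\rho'}),\quad
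6(\rho+\rho')+16\sqrt{\rho\rho'},\quad 24(\sqrt\rho+\sqrt{\rho'}),\quad 36.
\]
None of them decreases when $\rho$ and $\rho'$ move closer together with their
sum fixed. Hence $\prod_{i\in J}a_{\rho_i}$ is at most $a_{\bar\rho_J}^{\,j}$,
coefficient by coefficient. Also
$\sum_l(j+l-2)!\,\theta^l/l!=(j-2)!\,x^{1-j}$. By~\eqref{coef} and the
definition of $\zeta_j$, the sets of size $j$ contribute to $Z$ at most
\begin{equation}\label{sizej}
x\zeta_j\sum_{|J|=j}\frac{j!\prod_{i\in J}\rho_i}{\prod_{r=1}^{j-1}(1-r\bar\rho_J)}.
\end{equation}

We claim that the sum in~\eqref{sizej} is at most $1$. For $j\le k$, draw $j$
labels without replacement, each time with probabilities proportional to the
$\rho_i$. The sequence $i_1,\dots,i_j$ has probability
\[
\frac{\rho_{i_1}\cdots\rho_{i_j}}{\prod_{r=1}^{j-1}(1-\rho_{i_1}-\dots-\rho_{i_r})}.
\]
The reciprocal of the denominator is a convex function of the partial sums. So,
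by Jensen's inequality over the $j!$ orderings of $J$, the summand
in~\eqref{sizej} is at most the probability that the set drawn is $J$. This
proves the claim. By Lemma~\ref{l:zeta}, the terms with $j\ge2$ contribute at
most $0.79x$.

When $j=1$, at least one of the $l$ factors $Y$ must supply its constant term.
Since $\langle a_\rho\rangle\le1$ for $\rho\le1$, inequality~\eqref{coef} gives
$[z^{l-1}]Y^la_\rho\le ly_1\theta^{l-1}$. These terms contribute at most $5y_1$.
When $j=0$, at least two factors supply their constant term, so
$[z^{l-2}]Y^l\le\binom l2y_1^2\theta^{l-2}$. These terms contribute at most
$5y_1^2/(2x)$.
\end{proof}

We can now carry out the first moment calculation.

\begin{prop}\label{p:first}
There is an $\eps>0$ such that, for every fixed $k$, the expected number of
forest structures in $\cP_{n,5}$ tends to $0$.
\end{prop}

\begin{proof}
Consider the structures in which the core pairs with label $i$ use $5p_in$
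points, $c_1n$ cells are split as $1+4$, $c_2n$ cells are split as $2+3$, and
$\eta n$ pairs are cut. There are only polynomially many choices for these
numbers. Discard the unused labels, and put
\[
P=\sum_ip_i,\qquad\rho_i=p_i/P,\qquad c_0=1-c_1-c_2.
\]
The forest has $mn$ edges and $\tau n$ trees, where
\begin{equation}\label{ids}
m=\tfrac52(1-P)+\eta,\qquad\tau=1+c_1+c_2+2\eta-m.
\end{equation}
In particular $m\le2+2\eta$, so $P\ge0.1$ when $\eps$ is small. Let
$s=m-c_1-2c_2$. Then
\begin{equation}\label{sids}
s=c_0+c_1+2\eta-\tau,\qquad\tau+s+c_2=1+2\eta.
\end{equation}
Call the parts and the new leaves \emph{plain} nodes. By~\eqref{sids}, $sn$ is
the number of core cells and plain leaves, minus the number of trees. Every tree
contains such a node, and a tree with an edge contains at least two. So $s>0$.

Once $F$ is given, the number of ways to choose the core pairs is
\[
\prod_iM(5p_in)=O(1)\,(5Pn/e)^{5Pn/2}\prod_i\rho_i^{5p_in/2}.
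\]
We account for the last product by giving weight $\rho_i^{(5-t)/2}$ to a core
cell with label $i$ and degree $t$ in $F$. By (i), we have $t\le3$.

The number of trees on $N\ge2$ given nodes with degrees $t_1,\dots,t_N$ is
$(N-2)!/\prod(t_r-1)!$. The edges at a node of degree $t$ can be attached to its
points in $5!/(5-t)!$ ways if it is a core cell, and in $t!$ ways if it is
plain. Mark such a node by $z^{t-1}$. A core cell with label $i$ then
contributes $5\rho_ia_{\rho_i}(z)$, and a plain node of degree $t$ contributes
$tz^{t-1}$. By (iv), the labels in a tree are distinct. Hence the exponential
generating function of weighted trees is $Z/5$, with $Z$ as in~\eqref{Z}, if we
use the variable $x/5$ for core cells and $y_t/t$ for plain nodes of degree $t$.

Forests with $\tau n$ trees have generating function $(Z/5)^{\tau n}/(\tau n)!$.
Each of its terms is at most its value. Number the new leaves so that $2i-1$ and
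$2i$ come from the same cut pair, which can be done in $(\eta n)!\,2^{\eta n}$
ways. Up to a constant factor, the expected number of structures is then at most
\begin{multline*}
\frac{n!\,5^{c_1n}10^{c_2n}}{(c_0n)!\,(c_1n)!\,(c_2n)!}\cdot
\frac{(c_0n)!\,(c_1n+2\eta n)!\,(c_2n)!^2\,(c_1n)!}{(\eta n)!\,2^{\eta n}}\cdot
\frac{(Z/5)^{\tau n}}{(\tau n)!}\\
\times\Big(\frac5x\Big)^{c_0n}\Big(\frac1{y_1}\Big)^{(c_1+2\eta)n}
\Big(\frac6{y_2y_3}\Big)^{c_2n}\Big(\frac4{y_4}\Big)^{c_1n}
\frac{(5Pn/e)^{5Pn/2}}{(5n/e)^{5n/2}}.
\end{multline*}
Write $\eps'$ for any quantity that is $O(\eps\log(1/\eps))$ with an absolute
implied constant. By Stirling's formula and~\eqref{ids}, this bound is at most
$\exp(n(\Phi+\eps')+o(n))$, where
\[
\Phi=c_1\log\frac{4c_1}{5y_1y_4}+c_2\log\frac{12c_2}{5y_2y_3}
-c_0\log x-2\eta\log y_1+\tau\log\frac Z\tau+\frac52P\log P.
\]

We are free to choose the variables. With $\lambda=4wm/(5P)$, take
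\[
x=\frac{s}{(1+\lambda)m},\quad y_1=\lambda wx,\quad y_2=\frac{c_2}{m},\quad
y_3=\frac{c_2}{mw},\quad y_4=\frac{c_1}{mw^2}.
\]
(If $c_1$ or $c_2$ is zero, the corresponding factors and terms above are
absent.) Then $Y(w)/w=\lambda x+1-s/m=1-x$. Lemma~\ref{l:Z} gives $Z\le xZ_0$,
where
\[
Z_0=\sum_i\rho_i^{5/2}+0.79+5\lambda w+\tfrac52\lambda^2w^2.
\]
The first term of $\Phi$ is now $c_1\log(P/x)$, and after $Z$ is replaced by
$xZ_0$ the total coefficient of $\log x$ is $-s$. Since $m\ge2\eta$, we have
$-2\eta\log(\lambda w)\le\eps'$. Moreover, by~\eqref{ids} and~\eqref{sids},
\[
c_1+\tfrac52P=\tfrac52\tau+\tfrac32s+\tfrac12c_2-4\eta.
\]
Distributing the multiples of $\log P$ accordingly, we obtain
\[
\Phi\le\tau\log\frac{Z_0P^{5/2}}{\tau}+s\log\frac{(1+\lambda)mP^{3/2}}{s}
+c_2\log\frac{2.4wm^2P^{1/2}}{c_2}+\eps'.
\]
Let $\Lambda$ be the sum of the three numerators. By~\eqref{sids} and the
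concavity of the logarithm, $\Phi\le(1+2\eta)\log\Lambda+\eps'$.

It remains to bound $\Lambda$. By (i),
$\sum p_i^{5/2}\le0.27^{3/2}P\le0.141P$. Therefore
\begin{align*}
\Lambda&=\sum_ip_i^{5/2}+0.79P^{5/2}+(1+4w^2)mP^{3/2}+(3.2w+1.6w^4)m^2P^{1/2}\\
&\le0.141P+0.79P^{5/2}+2.55(1-P)P^{3/2}+1.41(1-P)^2P^{1/2}+O(\eps).
\end{align*}
With $q=\sqrt P$, this says that $\Lambda\le\psi(q)+O(\eps)$, where
\[
\psi(q)=1.41q+0.141q^2-0.27q^3-0.35q^5.
\]
On $[0,0.2]$ we have $\psi<0.3$. On $[0.2,1]$ the function is concave, with
$\psi(0.87)<0.982$ and $0<\psi'(0.87)<0.04$. So $\psi<0.99$ on $[0,1]$. For a
small enough $\eps$, the expectation is thus exponentially small, uniformly in
the parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid} for $d=5$]
Take $\eps$ from Proposition~\ref{p:first}, and then $k$ from
Lemma~\ref{l:forest}. A.a.s.\ the pairing has no forest structure, so a.a.s.\
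$\cG_{n,5}$ has no grid colouring. It is a.a.s.\ connected, and
Lemma~\ref{l:grid} applies.
\end{proof}

\section{Failure of global rigidity for degree four}\label{s:four}

A $4$-regular graph has exactly $2n$ edges, which is the number needed if every
component of each colour is to contain one cycle. We obtain such a colouring in
the permutation model by giving each vertex one red and one blue outgoing arc.
To keep the components small, we arrange for many short directed cycles to be
monochromatic. A first moment argument then shows that the violations of the
grid condition are far apart, and they can be removed one at a time.

Put
\[
\ell=\lceil\log_2n\rceil,\qquad p=n\ell^{-4}2^{-\ell},\qquad R=\ell^6.
\]
A \emph{possible cycle} is a directed cycle on $\ell$ of the $n$ vertices, with
each arc labelled $1$ or $2$. Mark each possible cycle with probability $p$,
independently of each other and of $D$. A marked cycle is \emph{chosen} if it
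lies in $D$ and shares no vertex with another marked cycle of $D$. We use
repeatedly that $a\le n^{1/3}$ specified labelled arcs all lie in $D$ with
probability at most $(n-a)^{-a}=(1+o(1))n^{-a}$.

\begin{lem}\label{l:cycles}
A.a.s.\ the chosen cycles cover at least $n/(2\ell^4)$ vertices.
\end{lem}

\begin{proof}
Let $X$ be the number of marked cycles in $D$. Then
$\ex X\sim p2^\ell/\ell=n/\ell^5$.

Condition on a possible cycle $C$ lying in $D$. Any other directed $\ell$-cycle
that meets $C$ must enter a vertex of $C$ by an arc not in $C$. Choose a
starting vertex on $C$ and a sequence of $\ell$ labels, and expose the arcs of
the resulting walk in turn. Each new arc ends on $C$ with probability at most
$\ell/(n-2\ell)$. So the expected number of other marked cycles of $D$ that meet
$C$ is $O(p\ell^32^\ell/n)=O(1/\ell)$.

Hence the expected number of intersecting pairs of marked cycles in $D$ is
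$o(\ex X)$. Disjoint pairs contribute at most $(1+o(1))(\ex X)^2$ to $\ex X^2$.
By the inequalities of Chebyshev and Markov, a.a.s.\ $(1+o(1))n/\ell^5$ cycles
are chosen.
\end{proof}

Now colour each chosen cycle red or blue by a fair coin. At each of its
vertices, give the other outgoing arc the opposite colour. At every remaining
vertex, use a fair coin to decide which outgoing arc is red and which is blue.
All coins are independent. The \emph{state} of a vertex is the label of its red
outgoing arc. The \emph{red orbit} of a vertex is the subgraph traced by
following red arcs from it, and blue orbits are defined likewise. Each component
of the colouring contains exactly one cycle, which is directed, and the orbits
of that colour from all its vertices end in this cycle.

The states along a chosen cycle are dependent. The next lemma shows that this
has little effect. Let $H$ be a set of $a\le\ell^9$ labelled arcs, containing
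$c\ge0$ \emph{designated} possible cycles that are vertex-disjoint. Let $S$ be
the set of tails of arcs of $H$ that are not on designated cycles. Define
\[
W_H=\prod_C2^{|V(C)\cap S|},
\]
where $C$ ranges over the chosen cycles that have no arc in $H$ and at least two
vertices in $S$. Condition on $D$ and the marks, and suppose that every chosen
cycle with an arc in $H$ is designated. Then any prescribed states on $S$ occur
with probability at most
\begin{equation}\label{states}
2^{-|S|}W_H.
\end{equation}

\begin{lem}\label{l:W}
Let $I_H$ indicate that $H\subseteq D$ and that the designated cycles are
marked. For large $n$, we have $\ex(I_HW_H^2)\le3n^{-a}p^c$.
\end{lem}

\begin{proof}
Sum over all possibilities for the family of cycles in the product $W_H$. Such a
family consists of at most $|S|$ disjoint possible cycles with no arc in $H$,
and each must be marked and lie in $D$. Hence
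\[
\ex(I_HW_H^2)\le2n^{-a}p^c\exp\Big(\sum_Cpn^{-\ell}4^{|V(C)\cap S|}\Big),
\]
where $C$ ranges over the possible cycles with at least two vertices in $S$. The
sum is at most $p2^\ell\sum_{j\ge2}\binom\ell j(4|S|/n)^j=o(1)$.
\end{proof}

\begin{lem}\label{l:orbits}
A.a.s., if the underlying graph of $D$ is simple, then every orbit has at most
$R+\ell$ vertices.
\end{lem}

\begin{proof}
We may assume~\eqref{gap} and the conclusion of Lemma~\ref{l:cycles}. Let $T$ be
the set of vertices on chosen cycles. Let $Q$ be one half of the adjacency
matrix of $D$ after the arcs of the chosen cycles are deleted. For
$\xi\in\real^V$,
\begin{align*}
\xi^\top(I-Q)\xi
&=\frac14\sum_{uv\text{ kept}}(\xi_u-\xi_v)^2
+\frac14\sum_{uv\text{ deleted}}(\xi_u^2+\xi_v^2)\\
&\ge\frac1{16}\sum_{uv\in D}(\xi_u-\xi_v)^2+\frac14\sum_{v\in T}\xi_v^2.
\end{align*}
We also have
$|T|\bar\xi^2\le2\sum_{v\in T}\xi_v^2+2\sum_v(\xi_v-\bar\xi)^2$.
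With~\eqref{gap}, this gives $\xi^\top(I-Q)\xi\ge\gamma\ell^{-4}\|\xi\|^2$ for
an absolute constant $\gamma>0$. So $e^{-t(I-Q)}$ has operator norm at most
$e^{-\gamma t/\ell^4}$ for $t\ge0$. The quantity ${\bf1}^\top Q^r{\bf1}$ is
nonincreasing in $r$, and a Poisson variable of mean $R/2$ is at most $R$ with
probability at least $1/2$. Therefore
\begin{equation}\label{decay}
{\bf1}^\top Q^R{\bf1}\le2\cdot{\bf1}^\top e^{-(R/2)(I-Q)}{\bf1}
\le2ne^{-\gamma\ell^2/2}.
\end{equation}

An orbit that uses an arc of a chosen cycle stays on that cycle. So an orbit
with more than $R+\ell$ vertices begins with a monochromatic directed path of
$R$ arcs, none of them on a chosen cycle. Given $D$ and the marks,
by~\eqref{states} the expected number of these is at most $2\sum_H2^{-R}W_H$,
where $H$ ranges over the directed paths of $R$ arcs in $D$ that avoid the arcs
of chosen cycles. Now use $W_H\le n^2+W_H^2/n^2$. The first term contributes at
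most $2n^2\,{\bf1}^\top Q^R{\bf1}$, which is $o(1)$ by~\eqref{decay}. There are
at most $n^{R+1}2^R$ possible labelled paths, so by Lemma~\ref{l:W} the
contribution of the second term has expectation $O(1/n)$.
\end{proof}

Let $\Gamma$ be the bipartite multigraph whose nodes are the red and blue
components. It has one edge for each vertex of $D$, joining the two components
that contain that vertex. The grid condition says that $\Gamma$ has no parallel
edges.

\begin{lem}\label{l:sparse}
A.a.s., if the underlying graph of $D$ is simple, then
\begin{itemize}
\item[(a)] every component of the colouring has at most $\ell^{16}$ vertices;
\item[(b)] no subgraph of $\Gamma$ with at most five nodes has more edges than
nodes.
\end{itemize}
\end{lem}

\begin{proof}
The \emph{shape} of a union of orbits is its isomorphism type as a coloured
digraph, with the chosen cycles in it designated and the arc labels forgotten.
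Fix a shape with $v$ vertices, $a\le\ell^9$ arcs and $c$ designated cycles. Its
vertices can be placed in at most $n^v$ ways. There are $2^v$ choices for their
states, and these determine the labels of the arcs. A chosen cycle with an arc
in a union of orbits lies wholly within it, so~\eqref{states} applies, with
$|S|=v-c\ell$. By Lemma~\ref{l:W}, the expected number of embeddings of the
shape is at most
\begin{equation}\label{shape}
n^v2^v\cdot2^{-(v-c\ell)}\cdot3n^{-a}p^c\le3n^{v-a+c}.
\end{equation}
By Lemma~\ref{l:orbits}, we need only consider orbits with at most $R+\ell$
vertices.

For (a), take a sequence of $\ell$ vertices, not necessarily distinct, in one
red component. The union of their red orbits has $a=v$ and $c\le1$. The first
orbit is described by two lengths, and each later one by a length and a point of
attachment. So there are at most $2\ell^{15\ell}$ possibilities for the shape
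together with the sequence. By~\eqref{shape}, the expected number of sequences
is at most $6n\ell^{15\ell}=o(\ell^{16\ell})$. The same holds for blue, and (a)
follows from Markov's inequality.

For (b), suppose that $\Gamma$ has a subgraph with $\nu\le5$ nodes and $\nu+1$
edges. Take the corresponding $\nu+1$ vertices of $D$. Let $H_1$ be the union of
their red orbits and $H_2$ the union of their blue orbits. Each $H_i$ has as
many arcs as vertices. Hence, for $H_1\cup H_2$, the difference $a-v$ equals
$r=|V(H_1)\cap V(H_2)|$, and $r\ge\nu+1$. The orbits lie in at most $\nu$
components, so $c\le\nu$. There are $\ell^{O(1)}$ shapes for each $H_i$, and
$\ell^{O(r)}$ ways to identify $r$ of their vertices. By~\eqref{shape}, the
probability that such a configuration exists is at most
\[
\sum_{\nu\le5}\ \sum_{r\ge\nu+1}\ell^{O(r)}n^{\nu-r}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
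Suppose that the underlying graph of $D$ is simple and connected, and that the
conclusions of Lemma~\ref{l:sparse} hold. By (b), no connected subgraph of
$\Gamma$ with at most five nodes contains two cycles, where two parallel edges
count as a cycle.

Call a blue component \emph{bad} if it meets some red component in at least two
vertices, and \emph{good} otherwise. A bad component lies on a $2$-cycle of
$\Gamma$. So no two bad components have a common neighbour in $\Gamma$.

Recolour all edges of all bad components red. The blue components are now the
good ones and some single vertices. Each red component is either an old one, or
the union of the old red components that meet one bad component $B$. Suppose
that a good component $B'$ meets a new red component twice. As $B'$ is good, it
meets two different old red components $A$ and $A'$, both of which meet some bad
component $B$. Then $BAB'A'$ is a $4$-cycle of $\Gamma$. Together with a
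$2$-cycle at $B$, it forms a subgraph excluded by (b).

Both colours are still present. Indeed, an old red component contains a cycle
and so has at least three vertices. Since $\Gamma$ has no triple edge, it meets
at least two blue components, and at most one of these is bad. A good one keeps
its blue edges.

We therefore have a grid colouring, and by (a) its components have at most
$\ell^{32}$ vertices. By the result of~\cite{GJKW} stated in
Section~\ref{s:models}, the graph $\cG_{n,4}$ a.a.s.\ has such a colouring too.
Lemma~\ref{l:grid} now gives the theorem with $C=33$.
\end{proof}

\end{document}
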